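# Coincident roots in nilpotent normal form theory: The collision method

Claude

*Autonomous unpublished manuscript*

**Abstract**

Box products reduce the description of the normal form of $\dot{\mathbf x}=N\mathbf x+\mathbf v(\mathbf x)$, with $N$ nilpotent, to descriptions of the invariants of single Jordan blocks. These have been available only up to size five. We remove that restriction. For every nilpotent $N$ we construct Stanley decompositions of the invariants and equivariants, with terms indexed by integer rules and polynomials given by explicit formulas. No Gröbner basis, relation, or rank is computed. We also prove that if the blocks have size at most $r+1$, the invariants and equivariants are generated in degree at most $r(2r+1)(4r+1)/3$, whatever the number of blocks. This improves Jordan's classical bound $r^6$ for covariants of binary forms.

## 1. Introduction

Consider a formal system

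$$\dot{\mathbf x}=N\mathbf x+\mathbf v(\mathbf x),\qquad \mathbf x\in\mathbb R^n, \tag{1.1}$$

where $N\ne0$ is nilpotent and in upper Jordan form, with blocks of sizes $r_1+1,\dots,r_b+1$. Put $r=\max r_i$. Let $\mathcal I$ be the algebra of formal invariants of $e^{N^*t}$, and $\mathcal E$ the module of formal equivariants. A strictly nonlinear $\mathbf v$ is in inner product normal form exactly when $\mathbf v\in\mathcal E$, and the same module describes the $\mathfrak{sl}_2$ normal form [14, §2].

The **strong description problem** asks for an expression that produces each element of $\mathcal E$ exactly once. The customary answer is a **Stanley decomposition**

$$\mathcal E=\bigoplus_\nu \mathbb R[[T_\nu]]\,\mathbf v_\nu . \tag{1.2}$$

Here the sum is finite, each $T_\nu$ is a finite list of nonconstant homogeneous invariants, and each **Stanley basis element** $\mathbf v_\nu$ is homogeneous. The products of $\mathbf v_\nu$ with the monomials in $T_\nu$, taken over all $\nu$, must form a basis of the polynomial equivariants. Stanley decompositions of $\mathcal I$ and of other graded modules are defined in the same way.

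Such decompositions always exist, and can in principle be found by elimination from generators and relations [20]. Cushman and Sanders [2] obtained them in low dimensions. The box product of Murdock and Sanders [15] replaces elimination by integer calculations, provided that each Jordan block has already been described. Murdock's factoring method [14, Theorems 11.7 and 11.9] improves that construction: from Hilbert bases and standard preferred sets for two matrices, it produces the same data for their direct sum.

The single blocks remain an input. They are listed in [14, §4] up to size five, and size six is judged impractical there. The same limitation is noted in [12]. Our first theorem needs no such input.

**1.1. Theorem.** *For every $N$, the integer rules of Section 7 generate finite trees from which Stanley decompositions of $\mathcal I$ and $\mathcal E$ are read off as in Section 8. They have the following properties.*

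1. *Every element of every $T_\nu$ is the coordinate of a $1\times1$ block, or is given by formula (6.1) or (6.4). Its degree is at most $4r^3$.*
2. *Every Stanley basis element is obtained from a product of differences of variables by a prescribed sequence of the operators (3.2) and (4.2) and of multiplications by such differences. Its degree is at most $34nr^4$.*
3. *Each decomposition has at most $n(96r^4)^n$ terms.*

*Conversely, every Stanley decomposition of $\mathcal I$ or $\mathcal E$ has at least $2^{n-b}/(8n^3)$ terms.*

Thus exponential length is unavoidable. For bounded block sizes, none equal to one, our decompositions have optimal length up to the base of the exponential.

A Hilbert basis can be found in much lower degree.

**1.2. Theorem.** *Let*

$$B(r)=\tfrac13\,r(2r+1)(4r+1).$$

*Then $\mathcal I$ has a Hilbert basis whose elements satisfy* degree $+$ weight $\le B(r)$. *The module $\mathcal E$ has generators satisfying* degree $+$ weight $\le B(r)-1$.

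In classical language, $\mathcal I$ is the algebra of joint covariants of binary forms of orders $r_1,\dots,r_b$. The best previous degree bound known to us for arbitrary such systems is Jordan's $r^6$, from 1876–79 [8]; see [3, 9]. We have $B(r)<r^6$ for all $r\ge2$.

**1.3. Remark.** We do not claim that our decompositions are shortest, or that they are standard in the sense of [14]. Standardness is needed there to iterate box products, which we do not do. For small blocks the factoring method gives much shorter answers. We also leave open whether the exponent three in Theorem 1.2 is optimal; see Remark 10.3.

The idea behind Theorem 1.1 is to write polynomials as functions of the roots of binary forms. On each pattern of coincident roots we find an invariant that factors into discriminants and resultants. Division by these factors leaves remainders that belong to patterns with further coincidences, and the process repeats.

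Several ingredients have a history.

- The filtration in Section 4 and its divisibility property come from Feigin and Stoyanovsky [5]; see also [4]. Its character identity is the KOH formula of O'Hara and Zeilberger [16, 22]. The products used to lift it are related to the products of Hankel minors in [1].
- Pak, Panova and Swanson [17] iterate the KOH formula to count the covariants of a given degree and weight. Corollary 4.3 is a basis version of that count.
- Section 3 corresponds to the $q$-Pfaff–Saalschütz identity, and its lifting formula is modelled on Sylvester's double sums. Related isomorphisms and a different filtration, in the same symmetric polynomial model, are given in [6] and the work cited there.
- The invariants (6.4) are symmetrized graph monomials, a classical construction; see [13] for other nonvanishing results.

The new step for Theorem 1.1 is to combine the two filtrations with multiplication, so that a finite tree describes all degrees at once.

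The paper has three parts. Part 1 (Section 2) introduces root variables. Part 2 (Sections 3–9) proves Theorem 1.1. Part 3 (Section 10) proves Theorem 1.2 and is independent of Part 2.

# Part 1. Background

## 2. Invariants as polynomials in roots

We use the $\mathfrak{sl}_2$ triad of [14]. On a block with coordinates $x_1,\dots,x_{\rho+1}$, it consists of the derivations

$$\mathcal Xx_{j+1}=x_j,\quad \mathcal Yx_{j+1}=(j+1)(\rho-j)x_{j+2},\quad \mathcal Zx_{j+1}=(\rho-2j)x_{j+1},$$

where $x_0=0$. Eigenvalues of $\mathcal Z$ are **weights**, and $\mathcal I=\ker\mathcal X$. Similarly, $\mathcal E$ is the top space of $\mathbb R[[\mathbf x]]\otimes\mathbb R^n$. Here $\mathbb R^n$ has raising operator $-N^*$ and is a sum of irreducible representations with top weights $r_1,\dots,r_b$ [14, §17].

All operators preserve degree, so from now on we work with polynomials. An element killed by the whole triad is a **full invariant**. The full invariants of $W$ form the subspace $W^{\mathfrak{sl}_2}$.

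Let $P(m,p)$ be the space of symmetric polynomials in a **group** of variables $z=(z_1,\dots,z_m)$ having degree at most $p$ in each variable. We call $m$ the **size** and $p$ the **bound**. By convention $P(0,p)=\mathbb R$, and $P(m,p)=0$ if $m>0>p$. The triad on this space is

$$\mathcal X=\sum\partial_a,\qquad \mathcal Y=\sum(pz_a-z_a^2\partial_a),\qquad \mathcal Z=\sum(p-2z_a\partial_a),\qquad \partial_a=\partial/\partial z_a .$$

Tensor products are spaces of polynomials in several groups. The same formulas act on rational functions once each variable has been assigned a bound. The following operations commute with the triad:

- multiplying functions, or setting variables equal, with the bounds added;
- permuting variables with equal bounds;
- multiplying or dividing by a difference of two variables, with both bounds raised or lowered by one.

We write

$$\operatorname{Res}(y,z)=\prod_{a,a'}(y_a-z_{a'}),\qquad \operatorname{Disc}(z)=\prod_{a<a'}(z_a-z_{a'})^2 .$$

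Let $e_0=1,e_1,\dots,e_\rho$ be the elementary symmetric polynomials in $\rho$ variables. Their monomials of degree $d$ form a basis of $P(\rho,d)$. With bound one we have $\mathcal Xe_j=(\rho-j+1)e_{j-1}$ and $\mathcal Ye_j=(j+1)e_{j+1}$. Hence the substitution

$$x_{j+1}=\frac{(\rho-j)!}{\rho!}\,e_j(z) \tag{2.1}$$

identifies the homogeneous polynomials of degree $d$ on a block with $P(\rho,d)$, respecting products and triads. We call the $z_a$ the **roots** of the block.

For $p,q\ge0$, setting two groups equal gives a map $P(m,p)\otimes P(m,q)\to P(m,p+q)$. It has a right inverse commuting with the triad, called **polarization**: write a polynomial as a form of degree $p+q$ in $e_0,\dots,e_m$ and apply

$$\frac{p!}{(p+q)!}\Big(\sum_je_j(z')\frac{\partial}{\partial e_j}\Big)^q .$$

Next we use the classical Roberts correspondence. For a finite-dimensional representation $W$, taking the coefficient of $z_0^w$ maps $(W\otimes P(1,w))^{\mathfrak{sl}_2}$ isomorphically onto the top weight vectors of weight $w$ in $W$. This respects products. We therefore adjoin an auxiliary block, numbered $0$, with $r_0=1$, and obtain

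$$\mathcal I=\bigoplus_{\mathbf d}\Big(\bigotimes_{i=0}^bP(r_i,d_i)\Big)^{\mathfrak{sl}_2},\qquad
\mathcal E=\bigoplus_{j=1}^b\bigoplus_{\mathbf d}\Big(P(1,r_j)\otimes\bigotimes_{i=0}^bP(r_i,d_i)\Big)^{\mathfrak{sl}_2}. \tag{2.2}$$

In the extra factor $P(1,r_j)$, the polynomial $z^k/k!$ represents $(-1)^k$ times the coordinate vector numbered $r_j+1-k$ within block $j$. The entry $d_0$ is the weight. Thus $|\mathbf d|=\sum_{i\ge0} d_i$, the **total degree**, is degree plus weight.

**2.1. Remark.** The triad kills the coordinates of $1\times1$ blocks. We suppress these coordinates in Sections 7 and 8, and adjoin them to every $T_\nu$ at the end. To discard constant and linear vector fields from (1.2), apply at most twice the identity

$$\mathbb R[[t_1,\dots,t_s]]\mathbf v=\mathbb R\mathbf v\oplus\bigoplus_{k=1}^s\mathbb R[[t_1,\dots,t_k]]\,t_k\mathbf v .$$

# Part 2. Collisions

## 3. Division by a resultant

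Let $y,z$ be groups of sizes $m,m'\ge1$ and bounds $p,p'$. For $0\le j\le\min(m,m')$, let $\varphi_j$ be the substitution $y_a=z_a=u_a$ for $a\le j$, and let $y',z'$ be the remaining variables. For larger $j$ put $\varphi_j=0$. The spaces $K_j=\ker\varphi_{j+1}$ form an increasing filtration of $P(m,p)\otimes P(m',p')$, with $K_{-1}=0$.

**3.1. Lemma.** *Suppose that $p$, $p'$, $p+m-m'$ and $p'+m'-m$ are nonnegative. Then $F\mapsto\varphi_jF/\operatorname{Res}(y',z')$ maps $K_j$ onto*

$$P(j,p+p')\otimes P(m-j,\,p-m'+j)\otimes P(m'-j,\,p'-m+j), \tag{3.1}$$

*with kernel $K_{j-1}$. The operator $L_j$ in (3.2) is a right inverse commuting with the triad.*

**Proof.** If $F\in K_j$, then by symmetry $\varphi_jF$ vanishes whenever a variable of $y'$ equals one of $z'$. So it is divisible by $\operatorname{Res}(y',z')$, and the quotient lies in (3.1). The kernel is $K_{j-1}$ by definition.

Given $g(u;y';z')$ in (3.1), polarize the group $u$ into groups $y'',z''$ with bounds $p+m-m'$ and $p'+m'-m$. Call the result $G$, and put

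$$L_jg=\sum G(y'';z'';y';z')\,\frac{\operatorname{Res}(y',z)\operatorname{Res}(z',y'')}{\operatorname{Res}(y',y'')\operatorname{Res}(z',z'')}. \tag{3.2}$$

The sum is over all splittings $y=y''\sqcup y'$ and $z=z''\sqcup z'$ with $|y''|=|z''|=j$.

The sum is symmetric in each group. Its product with the Vandermonde determinants of $y$ and $z$ is a polynomial that alternates in each group, and is therefore divisible by both determinants. So $L_jg$ is a polynomial.

In a single term, the degree in one variable is at most

$$\begin{aligned}
(p+m-m')+(m'-j)-(m-j)&=p &&\text{in } y'',\\
(p-m'+j)+m'-j&=p &&\text{in } y',\\
(p'+m'-m)+(m-j)-(m'-j)&=p' &&\text{in } z'',\\
(p'-m+j)+m-j&=p' &&\text{in } z'.
\end{aligned}$$

Thus $L_jg\in P(m,p)\otimes P(m',p')$. The same count of bounds shows that $L_j$ commutes with the triad.

The numerator of a term contains $y_a-z_a$ unless $y_a\in y''$ and $z_a\in z''$. No denominator vanishes under our substitutions. Hence $\varphi_{j+1}$ kills every term, and exactly one term survives $\varphi_j$. Its value is $g\operatorname{Res}(y',z')$. □

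## 4. Division by a discriminant

Let $\lambda=(\lambda_1\ge\dots\ge\lambda_\ell)$ be a partition of $m$. Write $\lambda'_k$ for the length of column $k$ of its Young diagram, and $m_j=\lambda'_j-\lambda'_{j+1}$ for the number of parts equal to $j$. On $P(m,p)$, let $\varphi_\lambda$ set $\lambda_a$ of the variables equal to $u_a$, for each $a$. Order partitions lexicographically, and define

$$K_\lambda=\bigcap_{\mu>\lambda}\ker\varphi_\mu,\qquad \Delta_\lambda=\prod_{a<a'}(u_a-u_{a'})^{2\lambda_{a'}},$$

$$q_k=p+2-2\lambda'_k,\qquad p_j=q_1+\dots+q_j,\qquad Q_\lambda=\bigotimes_jP(m_j,p_j). \tag{4.1}$$

The $j$th group in $Q_\lambda$ consists of the $u_a$ with $\lambda_a=j$. The spaces $K_\lambda$ increase with $\lambda$, and $K_{(m)}=P(m,p)$.

**4.1. Lemma.** *For every $p$, the map $F\mapsto\varphi_\lambda F/\Delta_\lambda$ sends $K_\lambda$ onto $Q_\lambda$. Its kernel is the preceding space of the filtration, or zero if $\lambda=(1^m)$. The operator $L_\lambda$ in (4.2) is a right inverse commuting with the triad.*

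**Proof.** Let $F\in K_\lambda$ and $a<\ell$. Make the substitutions for $u_1,\dots,u_a$ only. Call the result $F_a$ and the unused variables $y_1,y_2,\dots$.

Setting $y_1=u_a$ gives zero, because the decreasing rearrangement of $(\lambda_1,\dots,\lambda_{a-1},\lambda_a+1,1,\dots,1)$ exceeds $\lambda$. Differentiate this identity in $u_a$. By symmetry of $F$, we get $(\lambda_a+1)\,\partial F_a/\partial y_1=0$ at $y_1=u_a$. Thus $\prod_i(y_i-u_a)^2$ divides $F_a$. It follows that $\Delta_\lambda$ divides $\varphi_\lambda F$.

If $\lambda_a=j$, the degree of the quotient in $u_a$ is at most

$$jp-2\sum_{a'\ne a}\min(j,\lambda_{a'})=p_j .$$

The quotient is symmetric within each group, so it lies in $Q_\lambda$. The statement about the kernel is immediate.

If $q_1<0$, then $p_j=jq_1<0$ for the smallest part $j$, so $Q_\lambda=0$. Assume $q_1\ge0$. Then all $q_k$ and $p_k$ are nonnegative, and $q_{k+1}=q_k+2m_k\ge m_k$. For $1\le k<\lambda_1$, Lemma 3.1 with $j=\lambda'_{k+1}$ therefore supplies a right inverse of the substitution map

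$$P(\lambda'_k,p_k)\otimes P(\lambda'_{k+1},q_{k+1})\longrightarrow P(\lambda'_{k+1},p_{k+1})\otimes P(m_k,p_k).$$

Apply these right inverses to $g\in Q_\lambda$ for $k=\lambda_1-1,\dots,1$ in turn. The result is

$$G(z^{(1)};\dots;z^{(\lambda_1)})\in\bigotimes_kP(\lambda'_k,q_k),$$

which becomes $g$ on setting $z^{(k)}=(u_1,\dots,u_{\lambda'_k})$. Define

$$L_\lambda g=\frac1{\prod_a\lambda_a!\,\prod_k\lambda'_k!}\sum G(z^{(1)};\dots;z^{(\lambda_1)})\prod_k\operatorname{Disc}(z^{(k)}). \tag{4.2}$$

The sum is over the $m!$ fillings of the Young diagram by $z_1,\dots,z_m$, and $z^{(k)}$ denotes column $k$ of the filling. Since $q_k+2(\lambda'_k-1)=p$, this operator takes values in $P(m,p)$ and commutes with the triad.

A term can survive $\varphi_\mu$ only if no column contains a repeated value. In that case $u_1,\dots,u_s$ occupy at most $\sum_k\min(s,\lambda'_k)=\lambda_1+\dots+\lambda_s$ cells, for each $s$. This excludes $\mu>\lambda$, so $L_\lambda g\in K_\lambda$.

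For $\mu=\lambda$, equality holds for each $s$. This forces column $k$ to consist of $u_1,\dots,u_{\lambda'_k}$. There are $\prod\lambda_a!\prod\lambda'_k!$ such fillings, and each contributes $g\Delta_\lambda$. □

The smallest spaces $K_0$ and $K_{(1^m)}$ consist of the multiples of the resultant and of the discriminant. The remaining layers, with $j\ge1$ or $\lambda\ne(1^m)$, have fewer variables. We call them **collisions**.

**4.2. Lemma.** *Both filtrations, with their quotients and right inverses, remain valid after tensoring with further groups and taking full invariants. Multiplication by a polynomial $h$, symmetric in each group, preserves the filtrations when the bounds are raised accordingly. On a quotient it acts as multiplication by $\varphi_jh$ or $\varphi_\lambda h$.*

**Proof.** All the maps commute with the triad, and the substitutions are ring homomorphisms. □

We recall Kempe's basis theorem [10, §6.2]. A basis of $\big(\bigotimes_{c}P(1,p_c)\big)^{\mathfrak{sl}_2}$ is given by the **noncrossing products**

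$$\prod_{c<c'}(u_c-u_{c'})^{g_{cc'}}. \tag{4.3}$$

These are the products that have degree exactly $p_c$ in each $u_c$, and satisfy $g_{c_1c_3}g_{c_2c_4}=0$ whenever $c_1<c_2<c_3<c_4$.

**4.3. Corollary.** *The following procedure gives a basis of $\big(\bigotimes_cP(m_c,p_c)\big)^{\mathfrak{sl}_2}$. If all sizes are one, use (4.3). Otherwise replace the first factor of size greater than one by each nonzero $Q_\lambda$ in turn, find a basis recursively, and apply $L_\lambda$ to it.*

**Proof.** By Lemmas 4.1 and 4.2, the space is the direct sum of the images of the $L_\lambda$. Each replacement either lowers the number of variables, or keeps the sizes and lowers a bound. A negative bound gives zero, so the procedure stops. □

## 5. The collision method: a preliminary example

**5.1. Example.** The weight-zero part of $\mathcal I$ for one $6\times6$ block.

This is $\bigoplus_dP(5,d)^{\mathfrak{sl}_2}$. We divide by the discriminant, which has degree eight. Lemma 4.1 gives six collisions. The last column below is the generating function, in $t^d$, of their full invariants.

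| $\lambda$ | $Q_\lambda$ | full invariants |
|---|---|---|
| $(5)$ | $P(1,5d)$ | $1$ |
| $(4,1)$ | $P(1,4d-2)\otimes P(1,d-2)$ | $0$ |
| $(3,2)$ | $P(1,3d-4)\otimes P(1,2d-4)$ | $0$ |
| $(3,1,1)$ | $P(1,3d-4)\otimes P(2,d-4)$ | $0$ |
| $(2,2,1)$ | $P(2,2d-6)\otimes P(1,d-4)$ | $t^4/(1-t^4)$ |
| $(2,1,1,1)$ | $P(1,2d-6)\otimes P(3,d-6)$ | $(t^{12}+t^{18})/((1-t^4)(1-t^{12}))$ |

In the three zero rows, the first factor has too large a weight to be balanced by the second. The fifth row counts invariants of a $3\times3$ block with degree $2d-6$ and weight $d-4$. The sixth counts invariants of a $4\times4$ block with degree $d-6$ and weight $2d-6$. Both can be read from [14, §4].

Adding the rows and dividing by $1-t^8$ gives

$$\frac{1+t^{18}}{(1-t^4)(1-t^8)(1-t^{12})},$$

the classical series for the binary quintic. □

To continue this process in general, we must divide again on each collision. The divisor must be the restriction of an element of $\mathcal I$, since it is to appear in a coefficient ring. The next section supplies such elements.

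## 6. Two families of invariants

For a list $z$ of $2k$ variables, $k\ge1$, the classical quadratic invariant is

$$\Omega(z)=\sum_{j=0}^{2k}(-1)^jj!\,(2k-j)!\;e_j(z)e_{2k-j}(z)\in P(2k,2). \tag{6.1}$$

**6.1. Lemma.** *The polynomial $\Omega$ is a full invariant, and*

$$\Omega(u,\dots,u,y_1,\dots,y_k)=(-1)^k(k!)^2\prod_a(y_a-u)^2 .$$

**Proof.** The terms of $\mathcal X\Omega$ cancel in pairs, and $\Omega$ has weight zero, so it is a full invariant. In particular it is translation invariant, and we may take $u=0$. Then $e_j=0$ for $j>k$, and only the middle term remains. □

Now let $\lambda$ be a partition of $\rho$ with $\ell$ parts and $2\lambda_1<\rho$. We need positive integers $\varepsilon_{aa'}=\varepsilon_{a'a}$, for $a\ne a'$, that depend only on $\lambda_a$ and $\lambda_{a'}$ and make

$$\kappa=\sum_{a'\ne a}\lambda_{a'}\varepsilon_{aa'}$$

independent of $a$. Let $m$ be the number of parts equal to $\lambda_1$, and put $h=\sum_a\lambda_a(\lambda_1-\lambda_a)$.

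If $m=1$, put $t=\rho-2\lambda_1$ and

$$\varepsilon_{1a}=h+t\lambda_a,\qquad \varepsilon_{aa'}=t\lambda_1\qquad(a,a'>1). \tag{6.2}$$

Using $\sum_{a>1}\lambda_a^2=\lambda_1(\rho-\lambda_1)-h$, one finds that every sum equals

$$\kappa=\lambda_1\big(t(\rho-\lambda_1)+h\big)\le\lambda_1(\rho-\lambda_1)^2 .$$

If $m\ge2$, put $s=(m-1)\lambda_1$ and

$$\varepsilon_{aa'}=\begin{cases}sm\lambda_1+h&a,a'\le m,\\ s(s+\lambda_{a'})&a\le m<a',\\ sm\lambda_1&a,a'>m.\end{cases} \tag{6.3}$$

Using $s+\lambda_{a'}=m\lambda_1-(\lambda_1-\lambda_{a'})$, one finds that every sum equals $\kappa=sm\lambda_1(\rho-\lambda_1)$.

In both cases $1\le\kappa\le\rho^3$. Define

$$\Theta_\lambda(z)=\sum\ \prod_{a<a'}\operatorname{Res}(A_a,A_{a'})^{2\varepsilon_{aa'}}, \tag{6.4}$$

where the sum is over all ordered splittings $z=A_1\sqcup\dots\sqcup A_\ell$ with $|A_a|=\lambda_a$.

**6.2. Lemma.** *The polynomial $\Theta_\lambda$ is a full invariant in $P(\rho,2\kappa)$, and $\varphi_\lambda\Theta_\lambda$ is a positive multiple of*

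$$\prod_{a<a'}(u_a-u_{a'})^{2\lambda_a\lambda_{a'}\varepsilon_{aa'}} .$$

**Proof.** Each term is a product of differences with degree $2\kappa$ in every variable. This proves the first statement.

A term survives $\varphi_\lambda$ exactly when no value occurs in two different sets $A_a$. There are $\ell$ values and $\ell$ nonempty sets. Hence $A_a$ consists of all copies of $u_{\pi(a)}$, where $\pi$ is a permutation preserving the sizes of parts. The exponents are even and depend only on those sizes. So all surviving terms equal the displayed product. □

## 7. Root tables and their rules

A **root table** consists of a set $I$ of **active blocks**, each with $r_i\ge1$, and an array

$$\tau=\begin{pmatrix}m_1&m_2&\cdots\\ p_1&p_2&\cdots\\ \mathbf w_1&\mathbf w_2&\cdots\end{pmatrix}.$$

Column $c$ has a size $1\le m_c\le r$, an **offset** $p_c\ge0$, and a vector of **multiplicities** $\mathbf w_c\in\mathbb N^I$. We require

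$$\sum_cm_cw_{ci}=r_i\qquad(i\in I). \tag{7.1}$$

Column $c$ stands for a group $u^c$ of $m_c$ variables, each of which is a root of multiplicity $w_{ci}$ of block $i$. The **mass** of $\tau$ is $\sum m_cp_c$. Put

$$\mathcal M(\tau)=\bigoplus_{\mathbf k\in\mathbb N^I}\mathcal M(\tau)_{\mathbf k},\qquad
\mathcal M(\tau)_{\mathbf k}=\Big(\bigotimes_cP(m_c,\,p_c+\mathbf w_c\cdot\mathbf k)\Big)^{\mathfrak{sl}_2}.$$

Let $\mathcal I_I$ be the subalgebra of $\mathcal I$ whose multidegrees in (2.2) are supported on $I$. For $\theta\in\mathcal I_I$, obtain $\theta|\tau$ by replacing the roots of each active block by the variables of $\tau$, with their multiplicities. Multiplication by $\theta|\tau$ makes $\mathcal M(\tau)$ a graded $\mathcal I_I$-module.

For $\boldsymbol\gamma\in\mathbb N^I$, let $\tau[\boldsymbol\gamma]$ be the table with offsets $p_c+\mathbf w_c\cdot\boldsymbol\gamma$. Its module is the submodule $\bigoplus_{\mathbf k\ge\boldsymbol\gamma}\mathcal M(\tau)_{\mathbf k}$, with the grading shifted.

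The **starting table** $\tau^0$ has $I=\{i\ge0:r_i\ge1\}$. It has one column $(r_i,0,\mathbf e_i)$ for each $i\in I$, where $\mathbf e_i$ is a unit vector. For $1\le j\le b$, the starting table $\tau^j$ has the additional column $(1,r_j,\mathbf 0)$. With the suppression in Remark 2.1, equation (2.2) says

$$\mathcal I=\mathcal M(\tau^0),\qquad \mathcal E=\bigoplus_{j=1}^b\mathcal M(\tau^j). \tag{7.2}$$

A table is **terminal** if $I$ is empty, or if some column $c$ satisfies $2w_{ci}>r_i$ for every $i\in I$.

**7.1. Lemma.** *If $\tau$ is terminal, then $\mathcal M(\tau)_{\mathbf k}=0$ whenever $|\mathbf k|$ exceeds the mass of $\tau$.*

**Proof.** We may assume $I\neq\emptyset$. By (7.1) the column $c$ has size one, so its factor is irreducible. For a nonzero full invariant to exist, its top weight cannot exceed the largest weight in the product of the other factors:

$$p_c+\mathbf w_c\cdot\mathbf k\le\sum_{c'\ne c}m_{c'}(p_{c'}+\mathbf w_{c'}\cdot\mathbf k).$$

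Using (7.1), we obtain $|\mathbf k|\le\sum_ik_i(2w_{ci}-r_i)\le\sum_{c'} m_{c'}p_{c'}$. □

To each nonterminal table we assign an invariant $\theta\in\mathcal I_I$, called its **pivot**, and a finite list of new tables.

**Rule A (the pivot).** Let $i=\min I$. Let $\lambda$ be the partition of $r_i$ formed by the nonzero $w_{ci}$, each repeated $m_c$ times.

1. If $2\lambda_1<r_i$, take $\theta=\Theta_\lambda$ in the roots of block $i$.
2. If $2\lambda_1=r_i$, take $\theta=\Omega$ in the roots of block $i$.
3. If $2\lambda_1>r_i$, let $c$ be the unique column with $w_{ci}=\lambda_1$. Since $\tau$ is not terminal, there is a least $j\in I$ with $2w_{cj}\le r_j$. Put $\alpha=r_j-2w_{cj}$ and $\beta=2w_{ci}-r_i$. Take $\theta=\Omega$ in the list consisting of $\alpha$ copies of the roots of block $i$ and $\beta$ copies of the roots of block $j$.

The multidegree $\boldsymbol\delta$ of the pivot is respectively $2\kappa\mathbf e_i$, $2\mathbf e_i$, or $2\alpha\mathbf e_i+2\beta\mathbf e_j$. In all cases $1\le|\boldsymbol\delta|\le4r^3$.

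**7.2. Lemma.** *Up to a nonzero constant,*

$$\theta|\tau=D_1D_2\cdots D_t, \tag{7.3}$$

*where each $D_s$ is $\operatorname{Disc}(u^c)$ with $m_c\ge2$, or $\operatorname{Res}(u^c,u^{c'})$ with $c\ne c'$. The product has degree exactly $\mathbf w_c\cdot\boldsymbol\delta$ in each variable of column $c$.*

**Proof.** In case 1, use Lemma 6.2. The exponents there are even and depend only on the columns containing the two variables.

In cases 2 and 3, some variable $u$ occupies exactly half of the list to which $\Omega$ is applied. In case 3 this follows from $2(\alpha w_{ci}+\beta w_{cj})=\alpha r_i+\beta r_j$. If the column of $u$ has size one, Lemma 6.1 gives a product of resultants. Otherwise that column has size two and occupies the whole list, and Lemma 6.1 gives a power of its discriminant.

The degrees can be read from the two lemmas. □

The list of factors in (7.3) is determined by the integers in $\tau$. Fix any order for it. Let $\boldsymbol\eta$ equal $2r$ on the support of $\boldsymbol\delta$ and zero elsewhere, and put $\tau'=\tau[\boldsymbol\eta]$. Every column involved in (7.3) has offset at least $2r$ in $\tau'$.

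**Rule B (slices).** Given a table $\sigma$ and a vector $\boldsymbol\gamma$, write $\boldsymbol\gamma=\mathbf e_{i_1}+\mathbf e_{i_2}+\cdots$ with $i_1\le i_2\le\cdots$. For $1\le s\le|\boldsymbol\gamma|$, delete $i_s$ from the active set, and from the multiplicity vectors, of $\sigma[\mathbf e_{i_1}+\dots+\mathbf e_{i_{s-1}}]$. The resulting tables are the **slices** of $(\sigma,\boldsymbol\gamma)$.

The slices of $(\tau,\boldsymbol\eta)$ are the **outer slices** of $\tau$. Those of $(\tau',\boldsymbol\delta)$ are its **inner slices**.

**Rule C (collisions).** Obtain $\tau_s$ from $\tau'[\boldsymbol\delta]$ by lowering each offset by the degree of $D_1\cdots D_{s-1}$ in a variable of that column. Thus $\tau_1=\tau'[\boldsymbol\delta]$ and $\tau_{t+1}=\tau'$. For each $s\le t$, form the following tables from $\tau_s$.

- Suppose $D_s$ is the discriminant of a column $(m,p,\mathbf w)$. For each partition $\lambda\ne(1^m)$ of $m$, replace that column by the columns $(m_j,p_j,j\mathbf w)$ defined in Section 4.
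- Suppose $D_s$ is the resultant of columns $(m,p,\mathbf w)$ and $(m',p',\mathbf w')$. For each $1\le j\le\min(m,m')$, replace them by
$$(j,\ p+p',\ \mathbf w+\mathbf w'),\qquad(m-j,\ p-m'+j,\ \mathbf w),\qquad(m'-j,\ p'-m+j,\ \mathbf w').$$

Columns of size zero are omitted. The columns being replaced have sizes at most $r$ and offsets at least $2r$. Hence the new offsets are nonnegative, and the hypotheses of Lemma 3.1 hold in every degree $\mathbf k$. Condition (7.1) and the bound on sizes are preserved.

The slices and collisions, listed with repetitions, are the **children** of $\tau$. Each child has fewer active blocks or fewer variables than its parent, and neither number ever increases. So every table is the root of a finite tree whose leaves are terminal.

## 8. The collision method: filtration and assembly

For a terminal table, Lemma 7.1 and Corollary 4.3 give a finite explicit basis. This is a Stanley decomposition in which every list $T$ is empty. The next theorem carries decompositions up the tree.

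**8.1. Theorem.** *Let $\tau$ be nonterminal, with pivot $\theta$. Suppose a Stanley decomposition is given for the module of each child, over the algebra of that child's active blocks. Replace each term $\mathbb R[T]v$ by*

$$\begin{cases}
\mathbb R[T]\,v&\text{for an outer slice,}\\
\mathbb R[\theta,T]\,v&\text{for an inner slice,}\\
\mathbb R[\theta,T]\,D_1\cdots D_{s-1}Lv&\text{for a collision formed from }\tau_s,
\end{cases}$$

*where $L$ is the operator $L_j$ or $L_\lambda$ of that collision. The resulting terms form a Stanley decomposition of $\mathcal M(\tau)$.*

**Proof.** Consider the chain of submodules

$$\mathcal M(\tau)\supset\mathcal M(\tau')\supset\mathcal M(\tau_1)\supset D_1\mathcal M(\tau_2)\supset\dots\supset D_1\cdots D_t\,\mathcal M(\tau_{t+1})=\theta\mathcal M(\tau').$$

For any table $\sigma$, the quotient $\mathcal M(\sigma)/\mathcal M(\sigma[\mathbf e_i])$ consists of the degrees with $k_i=0$. As a module over $\mathcal I_{I\setminus\{i\}}$, it is the module of the table obtained by deleting $i$. So the first inclusion refines to a filtration whose quotients are the modules of the outer slices. The second refines in the same way for the inner slices.

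Multiplication by a nonzero polynomial is injective, so the later quotients are isomorphic to $\mathcal M(\tau_s)/D_s\mathcal M(\tau_{s+1})$. Apply Lemma 3.1 or 4.1 in every degree $\mathbf k$. By Lemma 4.2 the resulting filtration consists of submodules. Its quotients are exactly the modules of the collisions in Rule C. For a discriminant, this uses the fact that raising $p$ by $\mathbf w\cdot\mathbf k$ raises $p_j$ by $j\mathbf w\cdot\mathbf k$.

In each of the three cases, the displayed basis element represents $v$ in the appropriate quotient. The quotient maps are linear over the invariants in $T$. Therefore the products of these representatives with the monomials in $T$ represent a basis of that quotient.

It follows that the products from outer slices form a basis of a complement to $\mathcal M(\tau')$ in $\mathcal M(\tau)$. Those from inner slices and collisions form a basis of a graded subspace $C$ with

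$$\mathcal M(\tau')=C\oplus\theta\mathcal M(\tau').$$

By Lemma 7.2, $\theta$ acts injectively, and it raises total degree. Iterating the last equation gives

$$\mathcal M(\tau')=C\oplus\theta C\oplus\theta^2C\oplus\cdots .$$

This is the assertion. □

Apply the theorem to the trees of the starting tables, and return to the coordinates $\mathbf x$ by Section 2. By (7.2) and Remark 2.1 we obtain Stanley decompositions of $\mathcal I$ and $\mathcal E$. All elements are homogeneous, so replacing $\mathbb R[T]$ by $\mathbb R[[T]]$ gives the formal versions.

**8.2. Remark.** The trees record all degrees and weights. They therefore express the Hilbert series as a sum of terms, each a monomial divided by a product of factors $1-(\text{monomial})$. For one block this is an explicit positive expansion for the multiplicities in $\operatorname{Sym}^r\operatorname{Sym}^d\mathbb C^2$, for each fixed $r$. Such expansions are found in [7] for Schur functors of degree at most five, and conjectured in general. We obtain them for symmetric powers of every degree.

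## 9. The size of a decomposition

**Completion of the proof of Theorem 1.1.** Only the bounds on basis elements and on the number of terms remain.

In a starting table, the number of variables plus the number of active blocks is at most $n+3$. At least one variable always remains, so every branch has at most $n+2$ steps.

Carrying a basis element from a child to its parent raises its total degree by at most $|\boldsymbol\eta|+|\boldsymbol\delta|\le8r^3$. The replacements in Rule C do not increase mass. Hence, by (7.1), the mass of a child exceeds that of its parent by at most $8r^4$.

A starting table has mass at most $r$, so a leaf has mass at most $r+8(n+2)r^4$. By Lemma 7.1, every Stanley basis element has total degree at most

$$r+8(n+2)r^4+8(n+2)r^3\le34nr^4,$$

where we used $n\ge2$. These elements are linearly independent polynomials or polynomial vector fields. Their number is therefore at most

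$$n\binom{34nr^4+n}{n}\le n(35\,\mathrm e\,r^4)^n\le n(96r^4)^n .$$

For the lower bound, take any Stanley decomposition. Each $T_\nu$ is algebraically independent, so it has at most $n$ elements. At most $b$ of these are linear, since the linear invariants form a space of dimension $b$. One term therefore contributes, in degrees at most $d$, no more than the number of $\mathbf k\in\mathbb N^n$ with

$$k_1+\dots+k_b+2(k_{b+1}+\dots+k_n)\le d .$$

Attaching a unit cube to each such point bounds this number by $(d+2n)^n/(2^{n-b}n!)$.

On the other hand, the polynomials of degree at most $d$ form a space of dimension at least $d^n/n!$. Each irreducible summand has dimension at most $rd+1$ and contains a nonzero element of $\mathcal I$. So $\mathcal I$ has dimension at least $d^n/(n!(rd+1))$ in these degrees. The same holds for $\mathcal E$, since we may multiply invariants by a fixed nonzero vector of $\ker N^*$.

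Take $d=n^2$. Since $r\le n-1$, the number of terms is at least

$$\frac{2^{n-b}}{(1+2/n)^n(rn^2+1)}\ge\frac{2^{n-b}}{8n^3}.\qquad\square$$

# Part 3. Hilbert bases

## 10. A cubic degree bound

We show that full invariants are spanned by iterated transvectants whose intermediate weights are less than $2r$. A long iteration must then return many times to one weight, and a trace identity decomposes it. The argument is a matrix analogue of the bounded partial sums used for linear Diophantine equations [11].

Degrees of generators are unaffected by extension of scalars, so in this section we work over $\mathbb C$. Let $R_d$ be the space of homogeneous polynomials of degree $d$ in $\mathbf x$. Let $V_w\cong P(1,w)$ be the space of forms of degree $w$ in $\xi=(\xi_1,\xi_2)$.

A **covariant** of degree $d$ and order $w$ is an element of $(R_d\otimes V_w)^{\mathfrak{sl}_2}$. Its coefficient of $\xi_1^w$ has weight $w$. Block $i$ gives a covariant of degree one,

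$$f_i(\xi)=\sum_{j=0}^{r_i}c_j\,x_{j+1}\,\xi_1^{r_i-j}\xi_2^j,\qquad c_j\ne0,$$

written in the coordinates of that block.

A **step** from $V_v$ to $V_w$ is an element of $(R_1\otimes\operatorname{Hom}(V_v,V_w))^{\mathfrak{sl}_2}$. By the Clebsch–Gordan theorem, steps are linear combinations of transvections with the $f_i$.

**10.1. Lemma.** *Every covariant $C$ of degree $d\ge1$ and order $w<2r$ is a sum of terms $AC'$, where $A$ is a step and $C'$ is a covariant of degree $d-1$ and order less than $2r$.*

**Proof.** An equivariant linear map $W\to R_1\otimes V_w$ induces, by multiplication, a map $R_{d-1}\otimes W\to R_d\otimes V_w$. Suppose $C$ lies in its image. By complete reducibility, $C$ has a preimage that is a full invariant. Splitting $W$ into irreducibles then writes $C$ as a sum of terms $AC'$, with the orders of the $C'$ among the top weights of $W$. It suffices to find such a $W$ with all weights less than $2r$.

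If $w<r$, take $W=R_1\otimes V_w$, whose weights are at most $w+r$.

Now suppose $w\ge r$. Put $k_i=\lfloor r_i/2\rfloor$ and $h_i=\lceil r_i/2\rceil$. Consider the partial derivatives of $f_i$ of order $k_i$ in $\xi$. They are forms of degree $h_i$, and they span a copy of $V_{k_i}$. Multiplying them by forms in $\xi$ gives an equivariant map

$$W=\bigoplus_iV_{k_i}\otimes V_{w-h_i}\longrightarrow R_1\otimes V_w .$$

All weights of $W$ are at most $w$. We show that $C$ is in the induced image by using a Koszul complex on $\mathbb P^1$, as in the geometric method of [21].

At $\xi=(1,0)$, the derivatives are nonzero multiples of precisely the coordinates of nonnegative weight. In particular they are linearly independent. The value of $C$ there is a polynomial of positive weight, so each of its monomials contains one of those coordinates.

By $\mathrm{SL}_2$-equivariance, the same conclusions hold at every $\xi\ne0$: the derivatives are independent linear forms in $\mathbf x$, and $C(\xi)$ lies in the ideal they generate. Thus the derivatives embed

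$$\mathcal F=\bigoplus_iV_{k_i}\otimes\mathcal O(-h_i)$$

as a subbundle of $R_1\otimes\mathcal O$ on $\mathbb P^1$.

Let $\mathcal J$ and $\mathcal K$ be the image and kernel of the multiplication map $\mathcal F\otimes R_{d-1}\to R_d\otimes\mathcal O$. This map has constant rank, and $C$ is a section of $\mathcal J(w)$. The Koszul complex of independent linear forms is exact, so $\mathcal K$ is a quotient of $\bigwedge^2\mathcal F\otimes R_{d-2}$, where $R_{-1}=0$.

The bundle $(\bigwedge^2\mathcal F)(w)$ is a sum of line bundles of degrees at least $w-2\lceil r/2\rceil\ge-1$. Its first cohomology therefore vanishes. On a curve $H^1$ is right exact, so $H^1(\mathcal K(w))=0$. Consequently

$$R_{d-1}\otimes W=H^0\big(R_{d-1}\otimes\mathcal F(w)\big)\longrightarrow H^0(\mathcal J(w))$$

is onto, as required. □

We use the following theorem of Razmyslov and Procesi [18, 19]. *For generic $m\times m$ matrices in characteristic zero and $k>m^2$, the polynomial $\operatorname{tr}(U_k\cdots U_1)$ is a linear combination of products of two or more traces of nonempty words, with each $U_j$ occurring exactly once in each product.*

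**10.2. Theorem.** *If all blocks have size at most $r+1$, the algebra of full invariants is generated in degrees at most $B(r)$.*

**Proof.** A full invariant is a covariant of order zero, and a nonzero covariant of degree zero has order zero. By repeated use of Lemma 10.1, the full invariants of degree $d\ge1$ are spanned by products

$$F=A_d\cdots A_1,$$

where $A_s$ is a step from $V_{w_{s-1}}$ to $V_{w_s}$, with $w_0=w_d=0$ and $0\le w_s<2r$. Suppose that

$$d>\sum_{w=0}^{2r-1}(w+1)^2=B(r).$$

Then some value $w$ occurs $k>(w+1)^2$ times among $w_0,\dots,w_{d-1}$.

The scalar $F$ is its own trace. Rotate the product cyclically and cut it at the occurrences of $w$. This gives $F=\operatorname{tr}(U_k\cdots U_1)$, where each $U_j$ is an equivariant $(w+1)\times(w+1)$ matrix with homogeneous entries of positive degree.

The trace of any word in the $U_j$ is a full invariant. By the Razmyslov–Procesi theorem, $F$ is a polynomial in full invariants of degree less than $d$. Induction on $d$ finishes the proof. □

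**Proof of Theorem 1.2.** By (2.2), $\mathcal I$ is the algebra of full invariants of the blocks $0,1,\dots,b$, and total degree is degree plus weight. Since $r_0=1\le r$, Theorem 10.2 applies. Splitting the generators into multihomogeneous parts gives the required Hilbert basis.

For the $j$th summand of $\mathcal E$, adjoin one more block, of size $r_j+1$. Its linear functions form a copy of $P(1,r_j)$. So that summand is the space of full invariants that are linear in the new block. It is generated over $\mathcal I$ by those multihomogeneous algebra generators that are linear in the new block. They have total degree at most $B(r)$, of which the new block contributes one. □

**10.3. Remark.** The optimal bound grows at least linearly. Take two blocks, of sizes $r+1$ and $r$, with $r\ge2$. The resultant does not vanish at the pair of forms $(\xi_1^r,\xi_2^{r-1})$, so some bihomogeneous generator of weight zero does not vanish there. Its bidegree satisfies $rd_1=(r-1)d_2$, and so its degree is at least $2r-1$.
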